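\documentclass[reqno,11pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Essential Self-Adjointness in Every Order and Dimension]
{Essential Self-Adjointness of $(-\Delta)^n+c|x|^{-2n}$ in Every Order and Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

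\begin{abstract}
For all integers $n,d\geq2$ we determine the set of $c\in\bbR$ for which
$(-\Delta)^n+c|x|^{-2n}$ is essentially self-adjoint on
$C_0^\infty(\bbR^d\backslash\{0\})$. This set is decided by the radial functions alone.
It is a closed half-line with at most one bounded open interval removed. An interval is
removed if and only if $n\geq5$ and $d_n^-\leq d<d_n^+$, where $d_n^-=4n-1$ for
$5\leq n\leq37$, $d_n^-=4n$ for $n\geq38$, and $d_n^+=(2n^2/\pi)+O(1)$ is characterized
by an explicit sum of arctangents.

For $d=3$ the set is $[c_n,\infty)$, where $c_n$ is the essential self-adjointness
threshold of $(-1)^n(d/dx)^{2n}+cx^{-2n}$ on the half-line. Gesztesy, Hunziker, and Teschl
showed that $c_n\geq(4n-1)!!/2^{2n}$ and conjectured that $c_n\sim(2n^2/\pi)^{2n}$.
We prove this conjecture, with the first correction term and the bounds
\[
2n^2/\pi<c_n^{1/(2n)}<n/\sin(\pi/(2n)),\quad n\in\bbN.
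\]
Their conjecture on the Galois group of $c_n$ remains open; we show that the degree of
$c_n$ over $\bbQ$ tends to infinity.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $n\in\bbN$ and $c\in\bbR$. The objects of this paper are the differential expression
\begin{equation}\label{1.1}
\tau_{2n}(c)=(-1)^n\frac{d^{2n}}{dx^{2n}}+\frac{c}{x^{2n}},\quad x\in(0,\infty),
\end{equation}
and its multi-dimensional counterpart, the symmetric operator
\begin{equation}\label{1.2}
H_{n,d}(c)=\big((-\Delta)^n+c|x|^{-2n}\big)\big|_{C_0^\infty(\bbR^d\backslash\{0\})}
\ \text{ in } L^2(\bbR^d),\quad d\geq2.
\end{equation}
We answer the following question for every order and every dimension:
\begin{equation}\label{1.3}
\text{\it What is the set }\,
\Sigma_{n,d}=\{c\in\bbR\,|\,H_{n,d}(c)\text{ is essentially self-adjoint}\}\,?
\end{equation}

The second-order answer, $\Sigma_{1,d}=[-d(d-4)/4,\infty)$, is classical (see \cite{KW72},
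\cite{Si73}). For general $n$, Gesztesy, Hunziker, and Teschl \cite[Sect.~4]{GHT} proved
that $\tau_{2n}(c)|_{C_0^\infty((0,\infty))}$ is essentially self-adjoint precisely for $c$
in a half-line $[c_n,\infty)$, where $c_n$ is an algebraic number with
\begin{equation}\label{1.4}
c_n\geq(4n-1)!!\big/2^{2n}.
\end{equation}
They conjectured that $c_n\sim(2n^2/\pi)^{2n}$ \cite[Conjecture~A.2]{GHT}, and their tables
led them to suggest the inequalities \eqref{1.12} below. Gesztesy and Hunziker \cite{GH}
then computed $\Sigma_{2,d}$ and $\Sigma_{3,d}$, which are half-lines for all $d$. They also
discovered that $\Sigma_{n,d}$ can be disconnected:
\begin{equation}\label{1.5}
\Sigma_{5,20}=[0,\beta]\cup[\gamma,\infty),\quad
\beta\approx1.0436\times10^{10},\quad\gamma\approx1.8324\times10^{10}.
\end{equation}
Following them, we call $(\beta,\gamma)$ an \emph{island}. To our knowledge it has not been
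known for which $(n,d)$ islands occur, how many there can be, or whether the nonradial
spherical harmonics ever affect $\Sigma_{n,d}$.

To describe the answer, put $b_j=2j-1$ and, for $\nu\geq0$ and $t>0$,
\begin{align}
\Theta_\nu(t)&=\sum_{j=1}^n\bigg[\arctan\bigg(\frac{b_j+\nu}{t}\bigg)
+\arctan\bigg(\frac{b_j-\nu}{t}\bigg)\bigg],\label{1.6}\\
M_\nu(t)&=\prod_{j=1}^n\big[t^2+(b_j+\nu)^2\big]^{1/2}\big[t^2+(b_j-\nu)^2\big]^{1/2},
\qquad\alpha(\nu)=-\prod_{j=1}^n\big(\nu^2-b_j^2\big).\label{1.7}
\end{align}
Our main result, Theorem \ref{t4.3}, states that for $n,d\geq2$ and $\nu=(d-2)/2$,
\begin{equation}\label{1.8}
\Sigma_{n,d}=\begin{cases}
[M_\nu(t_+),\infty),&d<d_n^-,\\
[\alpha(\nu),M_\nu(t_-)]\cup[M_\nu(t_+),\infty),&d_n^-\leq d<d_n^+,\\
[\alpha(\nu),\infty),&d\geq d_n^+.
\end{cases}
\end{equation}
In the first line $t_+$ is the only positive solution of $\Theta_\nu(t)=\pi$; in the second
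there are exactly two, $t_-<t_+$. The lower critical dimension is
\begin{equation}\label{1.9}
d_n^-=\begin{cases}4n-2,&n=2,3,\\4n-1,&4\leq n\leq37,\\4n,&n\geq38.\end{cases}
\end{equation}
The upper one, $d_n^+$, is the least $d\geq2$ with $\Theta_{(d-2)/2}\leq\pi$ on
$(0,\infty)$. It satisfies
\begin{gather}
d_n^+=d_n^-\ \text{ for } n\leq4,\qquad d_n^+>4n\ \text{ for } n\geq5,\label{1.10}\\
d_n^+\underset{n\to\infty}{=}
\big\lceil(2n^2/\pi)+2+(2\pi/3)+O\big(n^{-2}\big)\big\rceil.\label{1.11}
\end{gather}
Thus there is never more than one island, there is none for $n\leq4$, and for each $n\geq5$
there is one in a finite, nonempty range of consecutive dimensions.

The expression \eqref{1.1} corresponds to $\nu=1/2$, so $\Sigma_{n,3}=[c_n,\infty)$.
Theorems \ref{t5.2} and \ref{t5.3} give
\begin{gather}
2n^2/\pi<c_n^{1/(2n)}<n/\sin(\pi/(2n)),\quad n\in\bbN,\label{1.12}\\
c_n\underset{n\to\infty}{=}\bigg(\frac{2n^2}{\pi}\bigg)^{2n}
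\bigg[1+\bigg(\frac{\pi^4}{180}+\frac{\pi^2}{48}\bigg)\frac1{n^3}+O\big(n^{-5}\big)\bigg].
\label{1.13}
\end{gather}
This proves \cite[Conjecture~A.2]{GHT} and improves \eqref{1.4} by a factor larger than
$(2n/\pi)^{2n}$. The same theorems bound all $n$ points at which the deficiency indices of
\eqref{1.1} jump, and they give the asymptotic position of the island. We do not settle
\cite[Conjecture~A.1]{GHT}, which predicts that $c_n$ has degree $n-1$ and Galois group
$S_{n-1}$. In that direction we only prove that the degree is at least $(2/5)\ln(2n/\pi)$.

As in \cite{GHT} and \cite{GH}, the problem is first reduced to counting the roots of an
indicial polynomial in a half-plane. Those papers then use Hurwitz determinants. We use
instead the modulus $M_\nu$ and the phase $\Theta_\nu$ of the polynomial on the boundary
line, in the manner of Nyquist's stability criterion \cite{Ny32}. The modulus is monotone,
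so a single value of the phase determines the deficiency indices. The number of islands is
limited by the variation diminishing property of the Cauchy kernel (see \cite{Ka68}).
Different spherical harmonics can be compared because $M_\nu(t)$ turns out to be monotone
along the curve $\Theta_\nu(t)=\pi$ in the $(\nu,t)$-plane.

Section \ref{s2} computes the deficiency indices of all radial operators. Section \ref{s3}
studies the equation $\Theta_\nu(t)=\pi$, and Section \ref{s4} proves
\eqref{1.8}--\eqref{1.11}. Bounds and asymptotics for the thresholds occupy Section \ref{s5}.
Appendix \ref{sA} concerns the degree of $c_n$.

Throughout, zeros are counted with multiplicity, $\Arg$ and $\log$ denote principal
branches, and $\bbN_0=\bbN\cup\{0\}$. The dependence on $n$ is suppressed where possible.

\section{The Deficiency Indices of the Radial Operators}\label{s2}

For $\nu\geq0$ let
\begin{equation}\label{2.1}
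\tau_{2n,\nu}(c)=\bigg(-\frac{d^2}{dx^2}+\frac{\nu^2-(1/4)}{x^2}\bigg)^n+\frac{c}{x^{2n}},
\quad x\in(0,\infty),
\end{equation}
so that $\tau_{2n,1/2}(c)=\tau_{2n}(c)$. The coefficients are real, so the two deficiency
indices of $\tau_{2n,\nu}(c)|_{C_0^\infty((0,\infty))}$ in $L^2((0,\infty))$ agree. We denote
their value by $\delta(\nu,c)$ and put
\[
\mathcal S_\nu=\{c\in\bbR\,|\,\delta(\nu,c)=0\}.
\]
Direct computation gives $\tau_{2n,\nu}(c)x^z=[Q_\nu(-z-(1/2))+c]\,x^{z-2n}$, where
\begin{equation}\label{2.2}
Q_\nu(s)=\prod_{j=1}^n\big[\nu^2-(s+b_j)^2\big].
\end{equation}
The following reduction is the one used in \cite[Theorem~3.2]{GHT} and \cite[Lemma~3.1]{GH}.
We recall why it holds for all $n$ and $\nu$.

\begin{lemma}\label{l2.1}
$(i)$ The polynomial $Q_\nu+c$ has exactly $n+\delta(\nu,c)$ zeros in $\Re(s)<0$.\\
$(ii)$ For $d\geq2$ one has $\Sigma_{n,d}=\bigcap_{\ell\in\bbN_0}\mathcal S_{\ell+(d-2)/2}$.
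\end{lemma}

\begin{proof}
$(i)$ On $(1,\infty)$ the lower-order terms of \eqref{2.1} have bounded coefficients. They
therefore have relative bound zero with respect to the minimal operator of the leading term,
and the deficiency indices on $(1,\infty)$ equal $n$. The equation
$\tau_{2n,\nu}(c)y=\pm iy$ has a regular singular point at $0$. By Frobenius' method
\cite[Ch.~4]{CL55} it has a fundamental system of the form
$x^z[\ln(x)]^k+O(x^{\Re(z)+1})$, where $z$ runs through the roots of
$Q_\nu(-z-(1/2))+c=0$ and $k\in\bbN_0$ is less than the multiplicity of $z$. A linear
combination lies in $L^2((0,1))$ if and only if it involves only roots with $\Re(z)>-1/2$.
Kodaira's formula \cite[Sect.~17.5]{Na68} says that $\delta(\nu,c)$ is the sum of the indices
on $(0,1)$ and $(1,\infty)$ minus $2n$. This gives $(i)$.

$(ii)$ A function $u\in L^2(\bbR^d)$ is a distributional solution of
$((-\Delta)^n+c|x|^{-2n})u=\pm iu$ on $\bbR^d\backslash\{0\}$ if and only if each of its
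spherical harmonic components is one. After multiplication by $|x|^{(d-1)/2}$, the equation
for a component of degree $\ell$ is $\tau_{2n,\ell+(d-2)/2}(c)y=\pm iy$.
\end{proof}

For $t>0$ introduce
\begin{equation}\label{2.3}
w_j=[t+i(b_j+\nu)][t+i(b_j-\nu)]=\nu^2+t^2-b_j^2+2ib_jt,\qquad
\phi_j=\Arg(w_j)\in(0,\pi).
\end{equation}
Then $\phi_j$ is the $j$th term in \eqref{1.6}, and
\begin{equation}\label{2.4}
\overline{Q_\nu(it)}=\prod_{j=1}^nw_j=M_\nu(t)e^{i\Theta_\nu(t)}.
\end{equation}
By \eqref{2.3}, $\Theta_\nu(t)$ is positive, strictly decreasing in $\nu$, and tends to $0$
as $t\to\infty$. By \eqref{1.7}, $M_\nu'(t)>0$ for $t>0$, and $M_\nu$ increases from
$M_\nu(0)=|\alpha(\nu)|$ to $\infty$. Note that $\alpha(\nu)=-Q_\nu(0)$. We also need
\begin{equation}\label{2.5}
\sigma(u)=\#\{1\leq j\leq n\,|\,b_j>|u|\},\qquad
\kappa(\nu)=\sum_{j=1}^n\bigg[\frac1{b_j+\nu}+\frac1{b_j-\nu}\bigg].
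\end{equation}

\begin{theorem}\label{t2.2}
Let $n\in\bbN$, $\nu\geq0$, $c\in\bbR$, and write $\delta=\delta(\nu,c)$.\\
$(i)$ If $|c|>M_\nu(0)$, define $t_c>0$ by $M_\nu(t_c)=|c|$. Then $\delta$ is the unique
integer with
\begin{equation}\label{2.6}
(-1)^\delta=\sgn(c),\qquad(\delta-1)\pi<\Theta_\nu(t_c)\leq(\delta+1)\pi.
\end{equation}
$(ii)$ If $|c|\leq M_\nu(0)$, then $\delta=\sigma(\nu)$, with one exception: if
$c=\alpha(\nu)\neq0$ and $\kappa(\nu)\geq0$, then $\delta=\sigma(\nu)-1$.
\end{theorem}

\begin{proof}
We drop the subscript $\nu$. Let $F(s)=(-1)^ms^{2m}+\cdots$ be a real polynomial without
zeros on $i\bbR$, and let $m_\pm$ be the number of its zeros in $\pm\Re(s)>0$. As $t$ runs
from $0$ to $\infty$, the argument of $F(it)$ changes by $(m_--m_+)\pi/2$. Hence the
continuous branch $\chi(t)$ of $-\arg(F(it))$ with $\chi(\infty)=0$ satisfies
\begin{equation}\label{2.7}
\chi(0)=\pi(m_--m).
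\end{equation}

$(i)$ The only possible zeros of $Q+c$ on $i\bbR$ are $\pm it_c$. Suppose first that
$Q(it_c)\neq-c$, and take $F=Q+c$. Then $\chi(0)=\pi\delta$ by Lemma \ref{l2.1}. For
$t\geq t_c$ the quotient $F(it)/Q(it)=1+c/Q(it)$ has positive real part, so
$|\chi(t_c)-\Theta(t_c)|<\pi/2$. For $0\leq t\leq t_c$ the quotient $F(it)/c=1+Q(it)/c$ has
positive real part, and it is real at $t=0$. So $|\chi(t_c)-\chi(0)|<\pi/2$ and
$(-1)^\delta=\sgn(F(0))=\sgn(c)$. This proves \eqref{2.6}.

Now suppose that $Q(it_c)=-c$, and take $F(s)=-[Q(s)+c]/(s^2+t_c^2)$. Then
\[
\Re\bigg(\frac{F(it_c)}{Q(it_c)}\bigg)=\frac{M'(t_c)}{2t_cM(t_c)}>0.
\]
In particular, $F$ has no zeros on $i\bbR$, and \eqref{2.7} gives $\chi(0)=\pi(\delta+1)$.
The functions
\[
\frac{F(it)}{Q(it)}=\frac{1+c/Q(it)}{t^2-t_c^2}\ \text{ on }[t_c,\infty),\qquad
\frac{F(it)}{-c}=\frac{1+Q(it)/c}{t_c^2-t^2}\ \text{ on }[0,t_c]
\]
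have positive real part and agree at $t_c$. Therefore $\chi(t)=\Theta(t)-\Arg(F(it)/Q(it))$
for $t\geq t_c$, and $\chi(t)=\Theta(t_c)-\Arg(-F(it)/c)$ for $t\leq t_c$. Thus
$\Theta(t_c)=\pi(\delta+1)$, and $-c=|c|e^{-i\Theta(t_c)}$ gives the parity of $\delta$.

$(ii)$ The zeros of $Q$ are $-b_j\pm\nu$, so $\delta(\nu,0)=\sigma(\nu)$. This settles the
case $M(0)=0$. Let $M(0)>0$. If $|c|\leq M(0)$ and $c\neq\alpha(\nu)$, then $Q+c$ has no zero
on $i\bbR$, and $\delta=\sigma(\nu)$ by continuity of the zeros. If $c=\alpha(\nu)$, the only
zero on $i\bbR$ is $s=0$. We compare with $Q+e^{-\varepsilon}\alpha(\nu)$ for small
$\varepsilon>0$. Its zeros near $0$ solve
\[
-\varepsilon=\log\bigg(\frac{Q(s)}{Q(0)}\bigg)
=\kappa(\nu)s-\frac{s^2}{2}\sum_{j=1}^n\big[(b_j+\nu)^{-2}+(b_j-\nu)^{-2}\big]+O\big(s^3\big).
\]
If $\kappa(\nu)\neq0$ there is one such zero, and it has the sign of $-\kappa(\nu)$. If
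$\kappa(\nu)=0$ there are two, one positive and one negative. So at $\varepsilon=0$ the open
left half-plane loses one zero if $\kappa(\nu)\geq0$, and none otherwise.
\end{proof}

\begin{remark}\label{r2.3}
For $\nu=1/2$ the numbers $b_j\pm\nu$ are $1/2,3/2,\dots,2n-(1/2)$. Hence $\Theta_{1/2}$
decreases strictly from $\Theta_{1/2}(0):=n\pi$ to $0$, and $\kappa(1/2)>0$. Define
\begin{equation}\label{2.8}
C_{n,k}=(-1)^{k-1}M_{1/2}(t_k),\quad\text{where }\ \Theta_{1/2}(t_k)=k\pi,\quad1\leq k\leq n.
\end{equation}
By Theorem \ref{t2.2}, $\delta(1/2,\,\cdot\,)$ jumps exactly at these $n$ points, and
$\mathcal S_{1/2}=[C_{n,1},\infty)$. So the $C_{n,k}$ are, in a different order, the constants
$c_n^{(1)},\dots,c_n^{(n)}$ of \cite[Sect.~4]{GHT}, and $c_n=C_{n,1}$. \hfill$\diamond$
\end{remark}

\section{On the Solutions of $\Theta_\nu(t)=\pi$}\label{s3}

In this section and the next, $n\geq2$. By \eqref{2.6}, a number $c>M_\nu(0)$ lies outside
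$\mathcal S_\nu$ exactly when $t_c$ belongs to the bounded open set
\[
J_\nu=\{t>0\,|\,\Theta_\nu(t)>\pi\}.
\]
These sets shrink as $\nu$ increases. We need three lemmas. The first shows that $J_\nu$ is
connected.

\begin{lemma}\label{l3.1}
For every $\nu\geq0$, the function $\Theta_\nu-\pi$ has at most two zeros in $(0,\infty)$.
If $J_\nu\neq\emptyset$, then $J_\nu=(t_-,t_+)$ with $0\leq t_-<t_+$, and the zeros are the
positive endpoints of this interval.
\end{lemma}

\begin{proof}
Since $\phi_j=\int_{-b_j}^{b_j}t\,[t^2+(v-\nu)^2]^{-1}\,dv$, one has
$\Theta_\nu(t)-\pi=t\,g(t^2)$, where
\[
g(y)=\int_0^\infty\frac{W(u)\,du}{u^2+y},\qquad W(u)=\sigma(\nu+u)+\sigma(\nu-u)-2.
\]
We claim that there are $0\leq u_1\leq u_2$ with
\begin{equation}\label{3.1}
\big(u^2-u_1^2\big)\big(u^2-u_2^2\big)W(u)\leq0\quad\text{for a.e. }u>0.
\end{equation}

Let $\nu\leq2n-2$ and $0<u<\nu$. If $\nu+u<b_n$, then $\sigma(\nu\pm u)\geq1$. If
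$\nu+u>b_n$, then $0<\nu-u<2\nu-b_n\leq b_{n-1}$, so $\sigma(\nu-u)\geq2$. Hence $W\geq0$
a.e.\ on $(0,\nu)$. As $W$ is nonincreasing on $(\nu,\infty)$, \eqref{3.1} holds with $u_1=0$.

Let $\nu>2n-2$. If $\nu+u<b_n$, then $u<1$ and $\sigma(\nu\pm u)\leq1$. Otherwise
$\sigma(\nu+u)=0$. So $W(u)>0$ if and only if $\sigma(\nu-u)\geq3$. This condition defines a
bounded, possibly empty, interval, and \eqref{3.1} holds again.

Suppose that $g$ had three positive zeros $y_1,y_2,y_3$, repeated according to multiplicity.
By partial fractions in $u^2$,
\[
\int_0^\infty\frac{(u^2-u_1^2)(u^2-u_2^2)W(u)}{(u^2+y_1)(u^2+y_2)(u^2+y_3)}\,du
\]
would be a linear combination of vanishing values of $g$ and its derivatives. But the integral
is negative, by \eqref{3.1} and since $W(u)=-2$ for large $u$. So there are at most two zeros.
As $\Theta_\nu(t)<\pi$ for large $t$, the set $J_\nu$ is $(0,t_+)$ if there is one simple zero,
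$(t_-,t_+)$ if there are two simple zeros, and empty otherwise.
\end{proof}

The second lemma compares different values of $\nu$.

\begin{lemma}\label{l3.2}
If $\Theta_\nu(t)=\Theta_{\nu'}(t')=\pi$ and $0<t<t'$, then $M_\nu(t)<M_{\nu'}(t')$.
\end{lemma}

\begin{proof}
Replace $\nu^2+t^2$ in \eqref{2.3} by an independent variable $r\in\bbR$. Thus
$w_j=r-b_j^2+2ib_jt$. Put
\[
L(r,t)=\sum_{j=1}^n\log(w_j),\qquad A=\sum_{j=1}^n\frac1{w_j},\qquad
B=\sum_{j=1}^n\frac{b_j}{w_j}.
\]
Then $\partial_rL=A$, $\partial_tL=2iB$, and $\Im(A)<0$. For fixed $t>0$, $\Im(L)$ decreases
in $r$ from $n\pi$ to $0$. So $\Im(L)=\pi$ defines a smooth function $r(t)$ on $(0,\infty)$,
with $r'=-2\Re(B)/\Im(A)$. It suffices to prove positivity of
\[
\frac{d}{dt}\Re(L(r(t),t))=\frac{2\Re(\overline AB)}{-\Im(A)}.
\]
From $1/w_j=\sin(\phi_j)e^{-i\phi_j}/(2b_jt)$ one obtains
\begin{equation}\label{3.2}
4t^2\Re(\overline AB)=\sum_{j=1}^n\frac{X_j}{b_j}
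=\frac1{b_n}\bigg|\sum_{k=1}^n\sin(\phi_k)e^{i\phi_k}\bigg|^2
+\sum_{j=1}^{n-1}\bigg(\frac1{b_j}-\frac1{b_n}\bigg)X_j,
\end{equation}
where $X_j=\sin(\phi_j)\sum_{k=1}^n\sin(\phi_k)\cos(\phi_j-\phi_k)$. We show that $X_j>0$ for
$j<n$.

One has $r(t)>0$, since otherwise every $\phi_j$ would exceed $\pi/2$. Hence
$\cot(\phi_j)=[(r/b_j)-b_j]/(2t)$ decreases with $j$, that is, $\phi_1<\dots<\phi_n$. The
angles add up to $\pi$, so $\phi_k<\pi/2$ for $k<n$. Thus all terms of $X_j$ with $k<n$ are
positive, and we may assume that $\cos(\phi_n-\phi_j)<0$. Put
$\Phi=\sum_{k<n}\phi_k=\pi-\phi_n$. For $k<n$ one has $|\phi_j-\phi_k|<\Phi+\phi_j<\pi$, so
\[
\cos(\phi_j-\phi_k)>\cos(\Phi+\phi_j)=-\cos(\phi_n-\phi_j)>0.
\]
Together with $\sum_{k<n}\sin(\phi_k)\geq\sin(\Phi)=\sin(\phi_n)$, this gives $X_j>0$.
Hence \eqref{3.2} is positive.
\end{proof}

Next we define two critical values of $\nu$. On $(b_{n-1},b_n)$ the function
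$\kappa(\nu)=\sum_j2b_j/(b_j^2-\nu^2)$ increases strictly from $-\infty$ to $\infty$. Let
$\nu_n^-$ be its zero there. By \eqref{1.6}, $\Theta_\nu(0_+)\geq3\pi/2$ for
$\nu\leq b_{n-1}$ and $\Theta_\nu(0_+)\leq\pi/2$ for $\nu\geq b_n$. In between,
$\Theta_\nu(t)=\pi-\kappa(\nu)t+O(t^3)$ as $t\downarrow0$. Hence, for small $t>0$,
\begin{equation}\label{3.3}
\Theta_\nu(t)>\pi\ \text{ if }\nu<\nu_n^-,\qquad\Theta_\nu(t)<\pi\ \text{ if }\nu>\nu_n^-.
\end{equation}

For $\nu\geq b_n$ put $x_j=b_j/\nu$. Then
$\cot(\phi_j)=(\nu^2-b_j^2+t^2)/(2b_jt)\geq(\nu^2-b_j^2)^{1/2}/b_j$, that is,
$\phi_j\leq\arcsin(x_j)$. Evaluating at $t=\nu$ for a lower bound, one finds
\begin{equation}\label{3.4}
\sum_{j=1}^n\arcsin\bigg(\frac{x_j}{[1+(x_j^4/4)]^{1/2}}\bigg)
\leq\sup_{t>0}\Theta_\nu(t)\leq\sum_{j=1}^n\arcsin(x_j).
\end{equation}
In particular, $J_\nu=\emptyset$ for large $\nu$. By continuity and monotonicity in $\nu$,
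and by \eqref{3.3}, there is a finite $\nu_n^+\geq\nu_n^-$ such that
\begin{equation}\label{3.5}
J_\nu\neq\emptyset\ \text{ if and only if }\ \nu<\nu_n^+.
\end{equation}
The third lemma locates $\nu_n^\pm$.

\begin{lemma}\label{l3.3}
$(i)$ The number $2\nu_n^-+2$ lies in $(4n-3,4n-2)$ for $n=2,3$, in $(4n-2,4n-1)$ for
$4\leq n\leq37$, and in $(4n-1,4n)$ for $n\geq38$.\\
$(ii)$ One has $\nu_2^+\leq2$, $\nu_3^+\leq4$, $\nu_4^+\leq13/2$, and $\nu_n^+>2n-1$ for
$n\geq5$.\\
$(iii)$ As $n\to\infty$, $\nu_n^+=(n^2/\pi)+(\pi/3)+O(n^{-2})$.
\end{lemma}

\begin{proof}
$(i)$ For $0<h<2$ put
\[
\lambda_n(h)=\kappa(2n-1-h)=\frac1h-\sum_{k=1}^{n-1}\frac1{2k-h}+\sum_{k=n}^{2n-1}\frac1{2k-h}.
\]
This decreases with $n$, because
\[
\lambda_{n+1}(h)-\lambda_n(h)=\frac1{4n-h}+\frac1{4n+2-h}-\frac2{2n-h}<0.
\]
So it suffices to check that
\[
\lambda_2(3/2)<0,\qquad\lambda_3(1)>0>\lambda_4(1),\qquad
\lambda_{37}(1/2)>0>\lambda_{38}(1/2).
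\]
The first three numbers are $-32/45$, $38/315$, and
$\frac17+\frac19+\frac1{11}+\frac1{13}-\frac13-\frac15<0$. For the last two we use the digamma
function $\psi$:
\[
2\lambda_n(1/2)=4+\psi(3/4)-2\psi(n-(1/4))+\psi(2n-(1/4)),\qquad\psi(3/4)=-1.085860\ldots.
\]
The standard estimate
\[
0<\psi(x+(1/2))-\ln(x)=\int_0^\infty e^{-xu}\bigg[\frac1u-\frac1{2\sinh(u/2)}\bigg]du
<\frac1{24x^2},\quad x>0,
\]
and the values $\ln(36.25^2/73.25)=2.88700\ldots$ and $\ln(37.25^2/75.25)=2.91448\ldots$ give
$2\lambda_{37}(1/2)>0.02$ and $2\lambda_{38}(1/2)<-0.0003$.

$(ii)$ The $(j+1)$st term of \eqref{1.6} for the parameters $(n+1,\nu+2)$ exceeds the $j$th
term for $(n,\nu)$, and all terms are positive. Hence
\begin{equation}\label{3.6}
\text{$\Theta_\nu(t)$ increases when $(n,\nu)$ is replaced by $(n+1,\nu+2)$,}
\end{equation}
and $\nu_{n+1}^+\geq\nu_n^++2$. So only $n=3,4,5$ need to be considered. Multiplying out
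\eqref{2.4} gives, with $y=2t$,
\[
M_\nu(t)\sin(\Theta_\nu(t))=\begin{cases}
6t(t^2+1)(3t^2+19),&(n,\nu)=(3,4),\\
(y/4)(y^6+119y^4+1099y^2+404181),&(n,\nu)=(4,13/2).
\end{cases}
\]
Both are positive, so $\Theta_\nu$ never reaches $\pi$. For $(n,\nu)=(5,9)$ and $t=6$ the
product \eqref{2.4} equals $-8294400\,(2163+i)$. Its imaginary part is negative, so
$\Theta_9(6)>\pi$.

$(iii)$ Let $\nu=(n^2/\pi)+h$ with $0\leq h\leq2$, so that $x_j=O(1/n)$. Since
$\sum_jb_j=n^2$ and $\sum_jb_j^3=n^2(2n^2-1)$, both bounds in \eqref{3.4} equal
\[
\frac{n^2}{\nu}+\frac{n^2(2n^2-1)}{6\nu^3}+O\big(n^{-4}\big)
=\pi+\frac{\pi^2}{n^2}\bigg(\frac\pi3-h\bigg)+O\big(n^{-4}\big),
\]
uniformly in $h$. Now apply \eqref{3.5}.
\end{proof}

\section{Essential Self-Adjointness of $H_{n,d}(c)$}\label{s4}

For $\nu<\nu_n^+$ write $J_\nu=(t_-,t_+)$ and put
\begin{equation}\label{4.1}
\beta(\nu)=M_\nu(t_-),\qquad\gamma(\nu)=M_\nu(t_+).
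\end{equation}
We first treat a single radial operator, with arbitrary real $\nu\geq0$.

\begin{theorem}\label{t4.1}
Let $n\geq2$. Then
\[
\mathcal S_\nu=\begin{cases}
[\gamma(\nu),\infty),&0\leq\nu<\nu_n^-,\\
[\alpha(\nu),\beta(\nu)]\cup[\gamma(\nu),\infty),&\nu_n^-\leq\nu<\nu_n^+,\\
[\alpha(\nu),\infty),&\nu\geq\nu_n^+.
\end{cases}
\]
Moreover, $t_-=0$ for $\nu<\nu_n^-$, and $t_->0$ for $\nu_n^-<\nu<\nu_n^+$.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{3.3}. By Theorem \ref{t2.2}\,$(i)$, $\mathcal S_\nu$
contains no $c<-M_\nu(0)$, and it contains $c>M_\nu(0)$ if and only if
$c\notin M_\nu(J_\nu)$. By Theorem \ref{t2.2}\,$(ii)$, the intersection of $\mathcal S_\nu$
with $[-M_\nu(0),M_\nu(0)]$ is empty if $\nu<\nu_n^-$. It is the single point
$\alpha(\nu)=M_\nu(0)$ if $\nu_n^-\leq\nu<b_n$. It is the whole interval if $\nu\geq b_n$,
and then $\alpha(\nu)=-M_\nu(0)$. These facts give the stated formula.
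\end{proof}

\begin{lemma}\label{l4.2}
If $n\geq2$ and $2\nu\in\bbN_0$, then $\mathcal S_\nu\subseteq\mathcal S_{\nu+1}$.
\end{lemma}

\begin{proof}
Since $\Theta_\nu(t)$ decreases strictly in $\nu$, the endpoint $t_+$ decreases strictly on
$[0,\nu_n^+)$, and $t_-$ increases strictly on $(\nu_n^-,\nu_n^+)$. By Lemma \ref{l3.2},
\begin{equation}\label{4.2}
\gamma\ \text{decreases on }[0,\nu_n^+),\qquad\beta\ \text{increases on }(\nu_n^-,\nu_n^+).
\end{equation}
By Lemma \ref{l3.3}\,$(i)$, $\nu\neq\nu_n^-$ and $\nu_n^->2n-(5/2)$.

Suppose that $\nu>\nu_n^-$. Then $\nu\geq2n-2$, so $\nu+1\geq b_n$. The function $\alpha$ is
positive on $(b_{n-1},b_n)$, and nonpositive and decreasing on $[b_n,\infty)$. Hence
$\alpha(\nu+1)\leq\alpha(\nu)$. If $\mathcal S_{\nu+1}$ has an island, then by \eqref{4.2} it
is contained in the island of $\mathcal S_\nu$. The inclusion follows.

Suppose that $\nu<\nu_n^-$, so that $\mathcal S_\nu=[\gamma(\nu),\infty)$. If
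$\nu+1<\nu_n^+$, the inclusion follows from \eqref{4.2}. If $\nu+1\geq\nu_n^+$, we must show
that $\alpha(\nu+1)\leq\gamma(\nu)$. This is clear if $\nu+1\geq b_n$. In the remaining case
$b_{n-1}<\nu_n^+\leq\nu+1<b_n$. Then $n\leq4$ by Lemma \ref{l3.3}\,$(ii)$, and
\[
\alpha(\nu+1)\leq\frac{(b_n^2-b_{n-1}^2)^2}{4}\prod_{j=1}^{n-2}\big(b_n^2-b_j^2\big)
=\begin{cases}16,&n=2,\\1536,&n=3,\\276480,&n=4.\end{cases}
\]
Also $\nu\leq2n-(5/2)$, so $\gamma(\nu)\geq\gamma(2n-(5/2))$. We bound the latter number from
below by means of \eqref{2.3} and \eqref{2.4}.

For $n=2$, at the point $(\nu,t)=(3/2,\sqrt3/2)$ one has $w_1w_2=-21$, so $\gamma(3/2)=21$.
For $n=3$, at the point $(7/2,2)$ the numbers $4w_j$ are $61+16i$, $29+48i$, and $-35+80i$.
Their product has imaginary part $-38640$. So $2\in J_{7/2}$, and
$\gamma(7/2)>M_{7/2}(2)>15\cdot12\cdot20=3600$. For $n=4$, \eqref{3.6} then gives
$2\in J_{11/2}$, and $\gamma(11/2)>M_{11/2}(2)>33\cdot25\cdot20\cdot28=462000$.
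\end{proof}

We can now answer question \eqref{1.3}.

\begin{theorem}\label{t4.3}
Let $n,d\geq2$, $\nu=(d-2)/2$, and $d_n^\pm=\lceil2\nu_n^\pm+2\rceil$.\\
$(i)$ One has $\Sigma_{n,d}=\mathcal S_\nu$. That is, $H_{n,d}(c)$ is essentially self-adjoint
if and only if its restriction to radial functions is.\\
$(ii)$ The set $\Sigma_{n,d}$ is given by \eqref{1.8}. The equation $\Theta_\nu(t)=\pi$ has
exactly one positive solution if $d<d_n^-$, and exactly two if $d_n^-\leq d<d_n^+$.\\
$(iii)$ The critical dimensions satisfy \eqref{1.9}--\eqref{1.11}. In particular,
$\Sigma_{n,d}$ is a half-line for all $d$ if and only if $n\leq4$.
\end{theorem}

\begin{proof}
Item $(i)$ follows from Lemmas \ref{l2.1}\,$(ii)$ and \ref{l4.2}. One has $d<d_n^\pm$ if and
only if $\nu<\nu_n^\pm$, and $\nu\neq\nu_n^-$. So item $(ii)$ follows from Theorem \ref{t4.1}
and Lemma \ref{l3.1}. Item $(iii)$ follows from Lemma \ref{l3.3} and $\nu_n^+\geq\nu_n^-$.
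\end{proof}

\begin{example}\label{e4.4}
For $n=5$ and $\nu=19/2$, the upper bound in \eqref{3.4} is $3.05\ldots<\pi$. Hence
$d_5^-=19$ and $d_5^+=21$. So $(-\Delta)^5+c|x|^{-10}$ has an island exactly for $d=19$ and
$d=20$. The second case is the example \eqref{1.5} of \cite{GH}. The first has the lowest
order and the lowest dimension for which an island exists. \hfill$\diamond$
\end{example}

\begin{remark}\label{r4.5}
By Lemma \ref{l4.2}, $\Sigma_{n,d}\subseteq\Sigma_{n,d+2}$. The sets $\mathcal S_\nu$ are
nevertheless not monotone in $\nu$: one has $\Sigma_{3,10}=[945,\infty)$, which is larger than
$\Sigma_{3,11}=[65835/64,\infty)$. \hfill$\diamond$
\end{remark}

\section{On the Size of the Thresholds}\label{s5}

We begin with the half-line expression \eqref{1.1}. The next lemma bounds the modulus in terms
of the phase.

\begin{lemma}\label{l5.1}
Write $M=M_{1/2}(t)$ and $\Theta=\Theta_{1/2}(t)$, where $t\geq0$. Then
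\begin{equation}\label{5.1}
M^{1/(2n)}<\frac{n}{\sin(\Theta/(2n))}\ \text{ for }n\geq1,\qquad
M^{1/(2n)}>\frac{2n^2}{\Theta}\ \text{ for }n\geq3.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=2n$, $a_k=k-(1/2)$, $\theta_k=\Arg(t+ia_k)$, and $\theta=\Theta/N$. Then
\[
\ln(M)+i\Theta=\sum_{k=1}^N\log(t+ia_k).
\]
By concavity, $\sin(\theta)\leq\sin(\theta_k)+(\theta-\theta_k)\cos(\theta_k)$, that is,
$|t+ia_k|\sin(\theta)\leq a_k+t(\theta-\theta_k)$. The mean of the right-hand side over $k$
is $n$. The inequality of arithmetic and geometric means, which is strict here, gives the
upper bound.

For the lower bound let $t>0$. We compare the sum with the integral
\[
\frac1N\int_0^N\log(t+ia)\,da=U+iV.
\]
With $\varphi=\arctan(N/t)$ and $\Lambda=-\ln(\cos(\varphi))$ one has
\[
U=\ln(N/\sin(\varphi))-1+\varphi\cot(\varphi),\qquad V=\varphi-\Lambda\cot(\varphi)>0.
\]
Let $K(a)=\operatorname{dist}(a,\bbZ)^2/2$. The midpoint rule
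$\int_{k-1}^kf\,da-f(a_k)=\int_{k-1}^kKf''\,da$ gives
\[
E:=\ln(M)+i\Theta-N(U+iV)=\int_0^NK(a)\frac{a^2-t^2+2iat}{(t^2+a^2)^2}\,da.
\]
In particular, $0<\Im(E)<\Theta$. With $G(\varphi)=U+\ln(2V/N)$, which does not depend on
$N$, it follows that
\begin{equation}\label{5.2}
\ln\bigg(\frac{M^{1/N}\Theta}{2n^2}\bigg)
=G(\varphi)+\frac{\Re(E)}N-\ln\bigg(1-\frac{\Im(E)}\Theta\bigg)
\geq G(\varphi)+\frac{\Re(E)}N+\frac{\Im(E)}\Theta.
\end{equation}
We show in three steps that the right-hand side is positive.

\emph{Step 1: $G$ is positive and increasing on $(0,\pi/2)$.} One has $G(0_+)=0$,
$dU/d\varphi=-\varphi/\sin^2(\varphi)$, and $dV/d\varphi=\Lambda/\sin^2(\varphi)$. So $G'$ has
the sign of $\Lambda-\varphi V$, which is the sign of
$G_1(\varphi)=\Lambda-\varphi^2/[1+\varphi\cot(\varphi)]$. Now $G_1(0_+)=0$ and
\[
G_1'(\varphi)=\frac{\tan(\varphi)-\varphi^3/\sin^2(\varphi)}{[1+\varphi\cot(\varphi)]^2}>0,
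\]
by the Adamovi\'c--Mitrinovi\'c inequality $\sin^3(\varphi)>\varphi^3\cos(\varphi)$ (see
\cite{Mi70}). The latter holds because $\sin(\varphi)\cos^{-1/3}(\varphi)$ has derivative
$\frac23\cos^{2/3}(\varphi)+\frac13\cos^{-4/3}(\varphi)>1$.

\emph{Step 2: $t\geq N$.} Since $\Theta\leq\sum_ka_k/t=N^2/(2t)$,
\[
\frac{\Re(E)}N+\frac{\Im(E)}\Theta\geq\frac1{Nt^2}\int_0^NK(a)\frac{y-1+4s}{(1+y)^2}\,da,
\qquad s=\frac aN,\quad y=\frac{a^2}{t^2}.
\]
For $s,y\in[0,1]$ one has $y-1+4s\geq(2s-1)(1+y)^2$, as both sides are linear in $s$ and the
inequality holds at $s=0$ and $s=1$. Moreover, $\int_0^NK(a)(2s-1)\,da=0$ because
$K(N-a)=K(a)$. So \eqref{5.2} is at least $G(\varphi)>0$.

\emph{Step 3: $t<N$.} Inserting the Fourier series
$K(a)=\frac1{24}+\sum_{m\geq1}(-1)^m\cos(2\pi ma)/(2\pi^2m^2)$ into the integral below, and
using
\[
\int_0^\infty\cos(\xi a)\frac{a^2-t^2}{(t^2+a^2)^2}\,da=-\frac{\pi\xi}2e^{-\xi t},\quad\xi\geq0,
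\]
one obtains
\[
\int_0^\infty K(a)\frac{a^2-t^2}{(t^2+a^2)^2}\,da=\frac12\ln\big(1+e^{-2\pi t}\big)>0.
\]
Hence $\Re(E)>-\int_N^\infty K(a)a^{-2}\,da$. For $k>N$ the midpoint rule with $f=-\ln$ gives
\[
\int_{k-1}^k\frac{K(a)}{a^2}\,da=-\int_0^{1/2}\ln\bigg(1-\frac{u^2}{a_k^2}\bigg)du
\leq\int_0^{1/2}\frac{u^2\,du}{a_k^2-(1/4)}=\frac1{24k(k-1)}.
\]
So $\Re(E)/N>-1/(24N^2)\geq-1/864>-0.0012$ for $n\geq3$. On the other hand,
\[
G(\varphi)>G(\pi/4)=(\pi/4)-1+\ln\big(\sqrt2\,[(\pi/2)-\ln(2)]\big)=0.00146\ldots.
\]
Thus \eqref{5.2} exceeds $0.0002$ for $0<t<N$. By continuity this also covers $t=0$.
\end{proof}

\begin{theorem}\label{t5.2}
For all $n\in\bbN$, the constants \eqref{2.8} satisfy
\begin{equation}\label{5.3}
\frac{2n^2}{k\pi}<|C_{n,k}|^{1/(2n)}<\frac{n}{\sin(k\pi/(2n))},\quad1\leq k\leq n.
\end{equation}
In particular, \eqref{1.12} holds, and $c_n\big/(2n^2/\pi)^{2n}\to1$ as $n\to\infty$.
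\end{theorem}

\begin{proof}
Apply Lemma \ref{l5.1} at $t=t_k$. This leaves the lower bounds for $n\leq2$, where
$C_{1,1}=3/4>(2/\pi)^2$, $C_{2,1}=45>(8/\pi)^4$, and $|C_{2,2}|=105/16>(4/\pi)^4$. For $k=1$
the quotient of the two bounds in \eqref{5.3} is $1+O(n^{-2})$, so its $2n$th power tends
to $1$.
\end{proof}

Finally, we return to general $\nu$, which may now grow with $n$.

\begin{theorem}\label{t5.3}
$(i)$ Fix $\eta\in(0,\pi/8)$ and let $\nu=(n^2/\pi)\sin(2\vartheta)$. As $n\to\infty$,
\begin{align*}
\gamma(\nu)&=\big[(2n^2/\pi)\cos(\vartheta)\big]^{2n}[1+O(1/n)]
&&\text{uniformly for }0\leq\vartheta\leq(\pi/4)-\eta,\\
\beta(\nu)&=\big[(2n^2/\pi)\sin(\vartheta)\big]^{2n}[1+O(1/n)]
&&\text{uniformly for }\eta\leq\vartheta\leq(\pi/4)-\eta.
\end{align*}
$(ii)$ For fixed $\nu\geq0$,
\[
\gamma(\nu)\underset{n\to\infty}{=}\bigg(\frac{2n^2}\pi\bigg)^{2n}
\bigg[1+\bigg(\frac{\pi^4}{180}+\frac{\pi^2(1-3\nu^2)}{12}\bigg)\frac1{n^3}
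+O\big(n^{-5}\big)\bigg].
\]
For $\nu=1/2$ this is \eqref{1.13}.
\end{theorem}

\begin{proof}
Put $R=n^2/\pi$, $\zeta=\nu+it$, and $p_k=\sum_jb_j^k$. We work in a region
$\varepsilon n^2\leq|\zeta|\leq n^2$ with fixed $\varepsilon>0$. Since
$\phi_j=\Arg(\zeta-b_j)-\Arg(\zeta+b_j)$ and $|w_j|=|\zeta^2-b_j^2|$, one has for large $n$
\begin{gather*}
\Theta_\nu(t)=-2n^2\Im(1/\omega),\quad\text{where }\
\frac1\omega=\frac1{n^2}\sum_{k\text{ odd}}\frac{p_k}{k\zeta^k},\\
\ln(M_\nu(t))=2n\ln(|\zeta|)-\Re\bigg(\sum_{k\geq1}\frac{p_{2k}}{k\zeta^{2k}}\bigg).
\end{gather*}
In particular,
\begin{equation}\label{5.4}
\Theta_\nu(t)-\pi\ \text{ has the sign of }\ R-|\omega-iR|.
\end{equation}
We use $p_1=n^2$, $p_2=n(4n^2-1)/3$, $p_3=n^2(2n^2-1)$, $p_4=(16n^5/5)+O(n^3)$,
$p_5=(16n^6/3)+O(n^4)$, and $p_k\leq n(2n)^k$. They give
\begin{align}
\frac\zeta\omega&=1+\frac{2n^2-1}{3\zeta^2}+\frac{16n^4}{15\zeta^4}+O\big(n^{-6}\big),
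\label{5.5}\\
\frac{\ln(M_\nu(t))}{2n}&=\ln(|\zeta|)
-\Re\bigg(\frac{4n^2-1}{6\zeta^2}+\frac{4n^4}{5\zeta^4}\bigg)+O\big(n^{-6}\big)\notag\\
&=\ln(|\omega|)+\Re\bigg(-\frac1{6\zeta^2}+\frac{2n^4}{45\zeta^4}\bigg)+O\big(n^{-6}\big),
\label{5.6}
\end{align}
where the last line uses the logarithm of \eqref{5.5}.

$(i)$ By \eqref{5.5}, $\omega=\zeta+O(1)$. Let $t=R\pm[R\cos(2\vartheta)+h]$ with fixed $h$.
For the lower sign assume $\vartheta\geq\eta$, so that $\zeta$ stays in a region of the above
type. Then $|\zeta-iR|-R=h\cos(2\vartheta)+o(1)$, and $\cos(2\vartheta)\geq\sin(2\eta)$. By
\eqref{5.4} there is a constant $h_0=h_0(\eta)$ such that, for large $n$, $t\in J_\nu$ if
$h=-h_0$ and $t\notin J_\nu$ if $h=h_0$. Since $J_\nu$ is an interval,
\[
t_\pm=R[1\pm\cos(2\vartheta)]+O(1).
\]
Hence $|\omega|=2R\cos(\vartheta)+O(1)$ at $t_+$, and $|\omega|=2R\sin(\vartheta)+O(1)$ at
$t_-$. Now apply \eqref{5.6}.

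$(ii)$ At $t=t_+$ one has $\zeta=2iR+O(1)$ by the proof of $(i)$, and
$\Re(1/\zeta)=O(n^{-4})$. So $\Re(\omega)=\nu+O(n^{-2})$ by \eqref{5.5}. As $\omega$ lies on
the upper half of the circle $|\omega-iR|=R$,
\[
|\omega|^2=2R\Im(\omega)=2R\Big[R+\big(R^2-[\Re(\omega)]^2\big)^{1/2}\Big]
=4R^2-\nu^2+O\big(n^{-2}\big).
\]
Therefore \eqref{5.6} becomes
\[
\frac{\ln(\gamma(\nu))}{2n}=\ln(2R)+\frac{1-3\nu^2}{24R^2}+\frac{n^4}{360R^4}
+O\big(n^{-6}\big).
\]
It remains to multiply by $2n$ and exponentiate.
\end{proof}

\appendix
\section{The Degree of $c_n$}\label{sA}

According to \cite[Conjecture~A.1]{GHT}, $c_n$ has degree $n-1$ over $\bbQ$, with Galois group
$S_{n-1}$. This was verified there for $n\leq12$. We have not been able to prove it. The
following much weaker statement holds for all $n$.

\begin{theorem}\label{tA.1}
One has $[\bbQ(c_n):\bbQ]\geq(2/5)\ln(2n/\pi)$, $n\in\bbN$.
\end{theorem}

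\begin{proof}
We may assume that $n\geq3$. Let $N=2n$ and $P(s)=\prod_{k=1}^N[s+k-(1/2)]=(-1)^nQ_{1/2}(s)$.
The polynomial $P(s)-P(-s)\in\bbQ[s]$ has degree $2n-1$. By \eqref{2.4} and \eqref{2.8}, its
zeros are $0,\pm it_1,\dots,\pm it_{n-1}$. With $\xi=it_1$ one has
$P(\xi)=P(-\xi)=(-1)^{n-1}c_n$. All conjugates of $\xi$ are purely imaginary, so all
conjugates of $c_n$ have modulus at least $P(0)$.

Put $Y=N!\,\lcm(1,\dots,2N)$. We claim that $Y/c_n$ is an algebraic integer. Let $v$ be an
extension of a $p$-adic valuation to $\bbQ(\xi)$. Among the numbers $k-(1/2)\pm\xi$,
$1\leq k\leq N$, choose one of largest valuation. Replacing $\xi$ by $-\xi$ if necessary, it
is $j-(1/2)-\xi$. Adding it to $k-(1/2)+\xi$ shows that $v(k-(1/2)+\xi)\leq v(j+k-1)$.
Summation over $k$ gives
\[
v(c_n)\leq v\bigg(N!\binom{j+N-1}{N}\bigg)\leq v(Y),
\]
because $\binom mN$ divides $\lcm(1,\dots,m)$. This proves the claim.

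Let $D=[\bbQ(c_n):\bbQ]$. The norm of $Y/c_n$ is a nonzero integer, so
$c_nP(0)^{D-1}\leq Y^D$. Equivalently, $c_n/P(0)\leq[Y/P(0)]^D$. Now
\[
\frac{N!}{2\sqrt N}\leq\frac{N!}{4^N}\binom{2N}{N}=P(0)\leq n^{2n},
\]
and $\lcm(1,\dots,m)<3^m$ for all $m\in\bbN$ by Hanson's theorem \cite{Ha72}. With
\eqref{1.12} one obtains
\[
(2n/\pi)^{2n}\leq\big(2\sqrt{2n}\;3^{4n}\big)^D\leq e^{5nD}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL55} E.~A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential
Equations}, McGraw--Hill, New York, 1955.

\bibitem{GH} F.~Gesztesy and M.~Hunziker, {\it Essential self-adjointness of strongly singular
homogeneous polyharmonic operators}, arXiv:2403.07160.

\bibitem{GHT} F.~Gesztesy, M.~Hunziker, and G.~Teschl, {\it Essential self-adjointness of
even-order, strongly singular, homogeneous half-line differential operators}, Ann. Henri
Poincar\'e {\bf 26} (2025); arXiv:2311.09771.

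\bibitem{Ha72} D.~Hanson, {\it On the product of the primes}, Canad. Math. Bull. {\bf 15},
33--37 (1972).

\bibitem{KW72} H.~Kalf and J.~Walter, {\it Strongly singular potentials and essential
self-adjointness of singular elliptic operators in $C_0^\infty(\bbR^n\backslash\{0\})$},
J. Funct. Anal. {\bf 10}, 114--130 (1972).

\bibitem{Ka68} S.~Karlin, {\it Total Positivity, Vol.~I}, Stanford University Press,
Stanford, 1968.

\bibitem{Mi70} D.~S.~Mitrinovi\'c, {\it Analytic Inequalities}, Springer, Berlin, 1970.

\bibitem{Na68} M.~A.~Naimark, {\it Linear Differential Operators, Part II}, Ungar,
New York, 1968.

\bibitem{Ny32} H.~Nyquist, {\it Regeneration theory}, Bell System Tech. J. {\bf 11},
126--147 (1932).

\bibitem{Si73} B.~Simon, {\it Essential self-adjointness of Schr\"odinger operators with
singular potentials}, Arch. Rational Mech. Anal. {\bf 52}, 44--48 (1973).

\end{thebibliography}

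\end{document}
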